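\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:mild}}
\newtheorem*{introC}{Theorem~\ref{thm:mon}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\tH}{\tilde{\mathrm{H}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\tdd}{\mathsf{td}^{1/2}}
\newcommand{\tv}{\tilde{v}}
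\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title[Integral structure in arbitrary deformation type]{Derived categories of hyper-Kähler manifolds: integral structure in arbitrary deformation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beckmann attached to a hyper-Kähler manifold of $\Kn$-type a lattice of rank $b_2+2$ which derived equivalences respect. We extend his theorem to projective hyper-Kähler manifolds of arbitrary, and possibly different, deformation types. Every derived equivalence identifies two explicit lattices after inverting an integer which is read off from the Fujiki constants and the Beauville--Bogomolov--Fujiki forms. For $\Kn$-type and $\mathrm{OG10}$-type this integer is $1$. We also prove two criteria for integrality at the remaining primes. One of them treats all primes at once and applies to every known deformation type.
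\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Mukai lattices}
By a theorem of Mukai \cite{Mu}, a derived equivalence between K3 surfaces induces a Hodge isometry of their integral cohomology lattices. For a hyper-Kähler manifold $X$ of dimension $2n\geq 4$ the rational counterpart of this lattice is
\[
\tH(X,\Q)=\Q\alpha\oplus\h^2(X,\Q)\oplus\Q\beta .
\]
The middle summand carries the Beauville--Bogomolov--Fujiki (BBF) form. The classes $\alpha,\beta$ are isotropic, of Hodge type $(1,1)$, orthogonal to $\h^2(X,\Q)$, and $(\alpha,\beta)=-1$. Taelman \cite{Ta} showed that an equivalence $\Phi\colon\Db(X)\cong\Db(Y)$ induces a Hodge similitude
\[
\Phi^{\tH}\colon\tH(X,\Q)\cong\tH(Y,\Q).
\]
We scale it so that it multiplies the form by a squarefree positive integer, its \emph{multiplier}. This determines it up to sign.

The lattice $\tH(X,\Z)=\Z\alpha\oplus\h^2(X,\Z)\oplus\Z\beta$ need not be preserved. For $\lambda\in\h^2(X,\Q)$ let $B_\lambda$ be the isometry
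\[
\alpha\mapsto\alpha+\lambda+\tfrac12\lambda^2\beta,\qquad \mu\mapsto\mu+(\lambda,\mu)\beta,\qquad\beta\mapsto\beta .
\]
The main theorem of Beckmann \cite[Thm.~9.2]{Be} concerns $X$ and $Y$ of $\Kn$-type. It says that $\Phi^{\tH}$ is an isometry of the lattices $B_{-\delta/2}(\tH(-,\Z))$, where $2\delta$ is the class of the exceptional divisor on the Hilbert scheme. The proof first constructs many equivalences through the McKay correspondence and then classifies the lattices they preserve. It therefore needs a model of the deformation type.

The aim of this paper is to obtain integral structures without such a model.

\subsection{Integral structure}
Let $c_X$ be the Fujiki constant, normalized to be $1$ for $\Kn$-type. We call a prime $p$ \emph{good} for $X$ if
\begin{enumerate}[label={\upshape(\roman*)}]
\item $c_X$ is a $p$-adic unit,
\item $\h^2(X,\Z_p)$ is even, which is no condition for $p\neq2$, and
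\item the $p$-primary part of the discriminant group of $\h^2(X,\Z)$ is cyclic, and is trivial if $b_2(X)\leq4$.
\end{enumerate}
Almost all primes are good. Let $L_X\subset\tH(X,\Q)$ be the lattice spanned by Beckmann's extended Mukai vectors of topological line bundles, see \eqref{eq:line}. If the discriminant group has a unique element of order two, we represent it by $\delta/2$ with $\delta\in\h^2(X,\Z)$.

\begin{introA}
Every hyper-Kähler manifold $X$ has a lattice
\[
\Lambda_X\in\bigl\{L_X,\ B_{-\delta/2}(\tH(X,\Z))\bigr\},
\]
the choice depending only on the deformation type, with the following property. Let $\Phi\colon\Db(X)\cong\Db(Y)$ be an equivalence between projective hyper-Kähler manifolds, and let $m$ be the product of the primes which fail to be good for $X$ or for $Y$. Then the multiplier of $\Phi^{\tH}$ divides $m$, and $\Phi^{\tH}$ restricts to an isomorphism of Hodge structures
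\[
\Lambda_X[1/m]\cong\Lambda_Y[1/m].
\]
At every odd good prime, $\Lambda_X\otimes\Z_p=\tH(X,\Z_p)$.
\end{introA}

There is no hypothesis on $X$, and $Y$ need not be a deformation of $X$. In fact every smooth projective Fourier--Mukai partner of $X$ is hyper-Kähler \cite[Thm.~0.4]{HN}. If $m=1$, the conclusion is a Hodge isometry $\Lambda_X\cong\Lambda_Y$ of lattices over $\Z$. This happens for $\Kn$-type, where we recover Beckmann's theorem, and for $\mathrm{OG10}$-type, where $\Lambda_X=\tH(X,\Z)$.

The proof is topological. If a topological line bundle $\mathcal L$ has isotropic first Chern class, then the Mukai vectors of $(\mathcal L-1)^n$ and $(\mathcal L-1)^{n-1}$ lie in the Verbitsky component. Their Euler pairings with the images of line bundles under $\Phi$ are therefore products of $n$ pairings in $\tH(Y,\Q)$. The integrality of these products gives linear conditions on $\Phi^{\tH}$.

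\subsection{The remaining primes}
At the other primes we look for an invariant even lattice which meets $\beta^\perp$ exactly in $\h^2\oplus\Z\beta$. This condition ties the lattice to the integral cohomology. For instance, it makes the transcendental lattice a derived invariant, see Corollary~\ref{cor:tr}.

Let $d_X$ be the order of the discriminant group of $\h^2(X,\Z)$. We call $p$ \emph{mild} for $X$ if $\ord(c_X)<n/2$, the lattice $\h^2(X,\Z_p)$ is even, and $p^2\nmid d_X$. If $b_2(X)\leq 4$, we require $p\nmid d_X$.

\begin{introB}
If $p$ is mild for $X$, there is an even lattice $M_{X,p}\subset\tH(X,\Q_p)$ of full rank with $M_{X,p}\cap\beta^\perp=\h^2(X,\Z_p)\oplus\Z_p\beta$, such that the following holds. If $\Phi\colon\Db(X)\cong\Db(Y)$ is an equivalence and $p$ is mild for $X$ and $Y$, then the multiplier of $\Phi^{\tH}$ is prime to $p$ and $\Phi^{\tH}(M_{X,p})=M_{Y,p}$.
\end{introB}

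Information on the ordinary monodromy group removes every condition on the Fujiki constant and allows non-cyclic discriminant groups. Consider the condition
\begin{enumerate}[label={\upshape(M)}]
\item $\h^2(X,\Z)$ is even and contains $U^{\oplus3}$, its discriminant group is generated by at most $(b_2(X)-3)/2$ elements, and $\mathrm{Mon}^2(X)$ contains the Eichler transvections along isotropic vectors of divisibility one.
\end{enumerate}
All known hyper-Kähler manifolds satisfy (M).

\begin{introC}
If $X$ satisfies \textup{(M)}, there is a canonical even lattice $S_X\subset\tH(X,\Q)$ of full rank with $S_X\cap\beta^\perp=\h^2(X,\Z)\oplus\Z\beta$. Every equivalence between projective hyper-Kähler manifolds $X$ and $Y$ satisfying \textup{(M)} induces a Hodge isometry $S_X\cong S_Y$.
\end{introC}

The best possible statement would be the conclusion of Theorem~\ref{thm:mon} without condition (M). We neither prove nor disprove it. For a deformation type about which nothing is known, our results leave open the finitely many primes excluded in Theorems~\ref{thm:main} and~\ref{thm:mild}.

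\subsection{Related work}
The invariant lattice for $\mathrm{K3}^{[2]}$-type was found by Taelman \cite[Thm.~E]{Ta}, who also used topological $K$-theory as the source of integrality. From \cite{Be} we take the formula for the Mukai vector of a line bundle and the idea of testing integrality on ranks and first Chern classes. Markman \cite{Ma3} constructed extended Mukai vectors independently. Yang \cite{Ya} adapts Beckmann's method to generalized Kummer type, with a lattice that in general differs from our $S_X$, see Example~\ref{ex:known}.

In the converse direction, equivalences are constructed for $\Kn$-type in \cite{MSYZ,Zh} and for $\mathrm{OG10}$-type in \cite{HS}. We do not use these constructions. For an arbitrary deformation type, the earlier results on $\Phi^{\tH}$ that we know of are the rational statements of \cite{Ta} and the structure theorem of \cite[Sec.~4.3]{Be}.

\subsection{Structure of the paper}
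Section~\ref{sec:rec} collects the results we use. Section~\ref{sec:iso} derives the basic integrality statements from isotropic classes. The three theorems are proved in Sections~\ref{sec:inv}, \ref{sec:mild} and~\ref{sec:mon}. Section~\ref{sec:app} treats transcendental lattices and the known examples.

\subsection{Notation}
We work over $\C$. Hyper-Kähler manifolds are compact, irreducible and of dimension $2n\geq4$, and they are projective whenever derived categories appear. We write $x^2=(x,x)$, and $U$ is the hyperbolic plane. We abbreviate
\[
V_X=\tH(X,\Q),\qquad H_X=\h^2(X,\Z),\qquad A_X=H_X\oplus\Z\beta .
\]
A subscript $p$ on a $\Z$-module denotes its tensor product with $\Z_p$. The minimal number of generators of the $p$-primary part of the discriminant group of $H_X$ is $\ell_p(X)$. For lattices $P,P'$ we denote by $(P,P')$ the fractional ideal generated by all pairings between them.

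\section{Recollections}\label{sec:rec}

\subsection{Verbitsky component}
The BBF form is integral and primitive, and
\[
\int_X\lambda^{2n}=c_X\frac{(2n)!}{2^nn!}(\lambda,\lambda)^n .
\]
The Verbitsky component $\SH(X)\subset\h^*(X,\Q)$ is the subalgebra generated by $\h^2(X,\Q)$. We use the following facts from \cite[Sec.~3]{Ta} and \cite[Sec.~2.2]{Be}.

The Looijenga--Lunts--Verbitsky (LLV) algebra of $X$ is $\mathfrak{so}(V_X)$. As a module over it, $\SH(X)$ is the irreducible submodule of $\Sym^nV_X$ given by the kernel of contraction with the form. The class $1$ corresponds to $\alpha^n/n!$, and multiplication by $\exp(\lambda)$ corresponds to $\Sym^nB_\lambda$. Let $T\colon\Sym^nV_X\to\SH(X)$ be the orthogonal projection. For $u\in V_X$ and a monomial $x_1\cdots x_n\in\SH(X)$, the Mukai pairing is
\begin{equation}\label{eq:pair}
\bigl\langle T(u^n/n!),\,x_1\cdots x_n\bigr\rangle=(-1)^nc_X\prod_{k=1}^n(u,x_k).
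\end{equation}

A bar denotes the orthogonal projection $\h^*(X,\Q)\to\SH(X)$. By \cite[Prop.~3.4 and (4.3)]{Be} there is a constant $r_X\in\Q$ such that for all $\lambda\in\h^2(X,\Q)$
\begin{equation}\label{eq:line}
\overline{\exp(\lambda)\tdd}=T\bigl(\tv(\lambda)^n/n!\bigr),\qquad
\tv(\lambda)=\alpha+\lambda+\bigl(r_X+\tfrac12\lambda^2\bigr)\beta .
\end{equation}
The lattice $L_X$ is the span of the $\tv(\lambda)$ with $\lambda\in H_X$. It is called $\Lambda_{LB}$ in \cite[Sec.~5.1]{Be}. We have $\tv(\lambda+\mu)-\tv(\lambda)-\tv(\mu)+\tv(0)=(\lambda,\mu)\beta$. Hence, if $H_{X,p}$ is even,
\begin{equation}\label{eq:L}
L_{X,p}=\Z_p(\alpha+r_X\beta)\oplus A_{X,p}.
\end{equation}

\subsection{Topological \texorpdfstring{$K$}{K}-theory}
Let $K_X\subset\h^*(X,\Q)$ be the image of $K^0_{\mathrm{top}}(X)$ under the Mukai vector $\mathrm{ch}(-)\tdd$. Its projection $\Kb_X$ is a full lattice in $\SH(X)$. We need two properties.
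\begin{enumerate}[label={\upshape(K\arabic*)}]
\item The Mukai pairing between $K_X\cap\SH(X)$ and $\Kb_X$ is integral.
\item The degree two component of an element of $\Kb_X$ lies in $H_X$.
\end{enumerate}
The first follows from the index theorem. The second holds because that component is a first Chern class.

\begin{defn}
A \emph{$K$-similitude} is a linear isomorphism $\varphi\colon V_X\to V_Y$ which multiplies the form by some $\nu>0$, and for which there is $\kappa\in\Q^\times$ such that $\kappa\,\Sym^n\varphi\colon\SH(X)\to\SH(Y)$ is an isometry sending $\Kb_X$ onto $\Kb_Y$.
\end{defn}

By \eqref{eq:pair} the two constants satisfy
\begin{equation}\label{eq:kappa}
\kappa^2\nu^nc_Y=c_X .
\end{equation}
Compositions, inverses and non-zero rational multiples of $K$-similitudes are $K$-similitudes. So are parallel transport operators, extended by $\alpha\mapsto\alpha$ and $\beta\mapsto\beta$.

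Let $\Gamma_X\subset\mathrm O(V_X)$ be the stabilizer of $\Kb_X$. The action of $\mathrm O(V_X)$ on $\SH(X)$ has finite kernel, so $\Gamma_X$ is an arithmetic group \cite[Thm.~4.1]{PR}; compare \cite[Lem.~8.3]{Be}. A $K$-similitude conjugates $\Gamma_X$ onto $\Gamma_Y$. Tensoring with line bundles and (K2) show that, for $\lambda\in\h^2(X,\Q)$,
\begin{equation}\label{eq:B}
B_\lambda\in\Gamma_X\iff\lambda\in H_X .
\end{equation}

\subsection{Derived equivalences}
We use Taelman's results in the following form.

\begin{prop}\label{prop:taelman}
Let $\Phi\colon\Db(X)\cong\Db(Y)$ be an equivalence. There is a $K$-similitude $\Phi^{\tH}\colon V_X\to V_Y$, compatible with the Hodge structures, such that $\Phi$ acts on $\SH(X)$ by a multiple of $\Sym^n\Phi^{\tH}$. In particular $b_2(X)=b_2(Y)$.
\end{prop}

\begin{proof}
The cohomological transform $\Phi^{\h}$ is an isometry and sends $K_X$ onto $K_Y$, see \cite[Sec.~2]{AT}. By \cite[Thms.~A and B]{Ta} it conjugates the LLV algebras and sends $\SH(X)$ onto $\SH(Y)$. It therefore identifies the closed orbits in the projectivized Verbitsky components. These are the images under $w\mapsto w^n$ of the quadrics of isotropic lines in $V_X$ and $V_Y$.

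An isomorphism over $\Q$ between smooth quadrics of dimension at least three comes from a rational similitude $\varphi$. The closed orbit is connected and spans the projective space, so $\Phi^{\h}|_{\SH(X)}$ is a multiple of $\Sym^n\varphi$. Finally, $\Phi^{\h}$ sends $\C\sigma_X^n$ to $\C\sigma_Y^n$, where $\sigma$ denotes the symplectic form. Thus $\varphi(\sigma_X)\in\C\sigma_Y$. So $\varphi$ respects the Hodge structures and has positive multiplier.
\end{proof}

We prove the three theorems for all $K$-similitudes. They therefore also apply to compositions of derived equivalences and parallel transport operators.

\section{Isotropic classes}\label{sec:iso}

Fix a prime $p$. The first step of the next proof follows Bogomolov's proof \cite{Bo} that isotropic classes have vanishing $(n+1)$-st power.

\begin{lem}\label{lem:classes}
Let $f\in H_{X,p}$ be isotropic. Then the elements
\[
f^n\qquad\text{and}\qquad f^{n-1}\Bigl(\tv(0)+\frac{n-1}{2}f\Bigr)
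\]
of $\Sym^nV_X\otimes\Q_p$ lie in $(K_X\cap\SH(X))\otimes\Z_p$.
\end{lem}

\begin{proof}
We claim that the cup product $f^{n-1}\cup\tdd$ lies in $\SH(X)\otimes\C$ for every isotropic $f\in\h^2(X,\C)$. This is a closed condition on an irreducible quadric. By the local Torelli theorem it suffices to check it for the symplectic form $\sigma$ of a small deformation of $X$.

The component of $\tdd$ of degree $4j$ has type $(2j,2j)$, and there are no other components. Its product with $\sigma^{n-1}$ has type $(2n-2+2j,2j)$. This vanishes for $j\geq2$. For $j=1$ it lies in $\h^{2n,2}=\C\sigma^n\bar\sigma$. The claim follows. As the condition is defined over $\Q$, it also holds over $\Q_p$.

For $k\in\{n-1,n\}$ put $z_k=(\exp(f)-1)^k\,\tdd$. Approximating $f$ by integral classes shows that $z_k\in K_{X,p}$. By the claim, $z_k$ equals its projection to the Verbitsky component. Since $\tv(tf)=\tv(0)+tf$, formula \eqref{eq:line} expresses $z_k$ as the image under $T$ of the $k$-th finite difference at $t=0$ of
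\[
t\mapsto(\tv(0)+tf)^n/n! .
\]
These differences are the two elements in the statement. They are killed by contraction because $f^2=(f,\tv(0))=0$, so $T$ fixes them.
\end{proof}

We also need a bound on the size of almost orthogonal lattices.

\begin{lem}\label{lem:rank}
Let $P,P'$ be $\Z_p$-lattices, not necessarily of full rank, in a quadratic space $W$ over $\Q_p$. Assume that their Gram matrices are $G$ and $\nu G'$, with $G,G'$ invertible over $\Z_p$ and $\nu\in\Q_p^\times$. If all elements of $(P,P')$ have valuation greater than $\ord(\nu)/2$, then $\operatorname{rk}P+\operatorname{rk}P'\leq\dim W$.
\end{lem}

\begin{proof}
Let $R$ be the matrix of pairings between the two bases. In the Gram matrix of their union, the Schur complement of $G$ is $\nu(G'-\nu^{-1}R^tG^{-1}R)$. The bracket is congruent to $G'$ modulo $p$. So the union is linearly independent.
\end{proof}

\begin{prop}\label{prop:key}
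Let $\varphi\colon V_X\to V_Y$ be a $K$-similitude whose multiplier satisfies $\ord(\nu)\in\{0,1\}$. Assume that $H_{X,p}$ and $H_{Y,p}$ are even and that
\[
\ell_p(X)+\ell_p(Y)\leq b_2-3,\qquad\ord(c_Xc_Y)<n .
\]
\begin{enumerate}[label={\upshape(\roman*)}]
\item We have $\ord(\nu)=0$ and $(\varphi L_{X,p},A_{Y,p})\subset\Z_p$.
\item If $c_X$ and $c_Y$ are $p$-adic units, then for all $\mu\in H_{X,p}$ and $\lambda\in H_{Y,p}$
\[
(\varphi\tv(\mu),\tv(\lambda))\in\tfrac{n-1}{2}+\Z_p .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The lattice $H_{Y,p}$ has a unimodular orthogonal summand $H_Y^0$ of rank $b_2-\ell_p(Y)\geq3$, and likewise for $X$. By Hensel's lemma $H_Y^0$ contains a hyperbolic pair $e,e'$. Together with $e$, the isotropic vectors $e'+x-\frac12x^2e$ for $x\perp e,e'$ span $H_{Y,p}$.

It follows that $A_{Y,p}$ is spanned by the vectors $w=B_\lambda f=f+(\lambda,f)\beta$, where $f\in H_{Y,p}$ is isotropic and $\lambda\in H_Y$. Each $w^n$ lies in $(K_Y\cap\SH(Y))\otimes\Z_p$ by Lemma~\ref{lem:classes}.

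Let $u=\varphi\tv(\mu)$ with $\mu\in H_{X,p}$. Then $\kappa T(u^n/n!)\in\Kb_{Y,p}$. By (K1) and \eqref{eq:pair} we get $\kappa c_Y(u,w)^n\in\Z_p$. Using \eqref{eq:kappa}, this reads
\[
\ord(u,w)\ \geq\ \frac{\ord(\nu)}{2}-\frac{\ord(c_Xc_Y)}{2n}\ >\ \frac{\ord(\nu)-1}{2}.
\]
Valuations are integers, so $(\varphi L_{X,p},A_{Y,p})\subset\nu\Z_p$.

The ranks of $H_Y^0$ and $\varphi H_X^0$ add up to more than $b_2+2$. By Lemma~\ref{lem:rank}, some pairing between them has valuation at most $\ord(\nu)/2$. Hence $\ord(\nu)=0$ and $(\varphi L_{X,p},H_{Y,p})=\Z_p$. This proves (i).

In the situation of (ii), $\kappa$ is a unit. By the last equality we can choose $u=\varphi\tv(\mu)$ and an isotropic $f\in H_{Y,p}$ such that $(u,f)$ is a unit. Pairing with the second class of Lemma~\ref{lem:classes} gives
\[
(u,f)^{n-1}\Bigl((u,\tv(0))+\frac{n-1}{2}(u,f)\Bigr)\in\Z_p .
\]
This is (ii) for one pair $(\mu,\lambda)$. Changing $\lambda$ or $\mu$ alters $\tv$ by an element of $A_{Y,p}$ or $A_{X,p}$. The general case therefore follows from (i), applied to $\varphi$ and to $\varphi^{-1}$.
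\end{proof}

\section{Invariant lattice}\label{sec:inv}

This section is devoted to the following result.

\begin{thm}\label{thm:main}
Every hyper-Kähler manifold $X$ has a lattice $\Lambda_X\in\{L_X,B_{-\delta/2}(\tH(X,\Z))\}$, the choice depending only on the deformation type, with the following property. Let $\Phi\colon\Db(X)\cong\Db(Y)$ be an equivalence, and let $m$ be the product of the primes which fail to be good for $X$ or for $Y$. Then the multiplier of $\Phi^{\tH}$ divides $m$, and $\Phi^{\tH}$ restricts to an isomorphism of Hodge structures $\Lambda_X[1/m]\cong\Lambda_Y[1/m]$. At every odd good prime, $\Lambda_X\otimes\Z_p=\tH(X,\Z_p)$.
\end{thm}

\subsection{Frames}
Fix $X$ and a prime $p$ which is good for $X$. We compare all the integral structures that can be transported to $V_X$.

A \emph{frame} is a pair $i=(Z,\varphi)$, where $Z$ is a hyper-Kähler manifold for which $p$ is good and $\varphi\colon V_Z\to V_X$ is a $K$-similitude whose multiplier is a $p$-adic unit. We write
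\[
\alpha_i,\ \beta_i,\ H_i,\ A_i,\ L_i,\ \tv_i(\mu)
\]
for the images in $V_X\otimes\Q_p$ of $\alpha$, $\beta$, $H_{Z,p}$, $A_{Z,p}$, $L_{Z,p}$ and $\tv(\mu)$, with $\mu\in H_{Z,p}$. We put $r_i=r_Z$. The $\tv_i(\mu)$ are the \emph{line vectors} of the frame, and they span $L_i$.

The lattice $H_i$ has a unimodular orthogonal summand $H_i^0$ of corank at most one. Its rank is at least three, and at least four if $p=2$. When we compute in the coordinates of a frame, we divide the form by the multiplier. This affects none of the statements below.

\begin{lem}\label{lem:frames}
Let $i$ and $j$ be frames.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $(A_i,L_j)\subset\Z_p$.
\item A line vector of $i$ and a line vector of $j$ have pairing in $\frac{n-1}{2}+\Z_p$. In particular $2r_i\in\frac{n-1}{2}+\Z_p$.
\item If $u$ is a line vector of $i$ and $(u,\beta_j)$ is a unit, then $u\in L_j$.
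\end{enumerate}
\end{lem}

\begin{proof}
The first two statements are Proposition~\ref{prop:key} for the $K$-similitudes between the two frames. Note that $\tv_i(0)^2=-2r_i$.

For (iii) write $u=t\tv_j(0)+\lambda+s\beta_j$, where $t$ is a unit and $\lambda\in H_j\otimes\Q_p$. The degree two component of $\kappa T(u^n/n!)$ is $\kappa t^{n-1}\lambda$, and $\kappa$ is a unit by \eqref{eq:kappa}. So (K2) gives $\lambda\in H_j$. By (ii),
\[
s=t\,\tv_j(0)^2-(u,\tv_j(0))\in(t-1)\tfrac{n-1}{2}+\Z_p=\Z_p .\qedhere
\]
\end{proof}

To apply (iii) we must find line vectors whose pairing with $\beta_j$ is a unit. The cyclicity of the discriminant group enters through the next lemma.

\begin{lem}\label{lem:corank}
Let $P\subset V_X\otimes\Q_p$ be a unimodular lattice of corank at most one which pairs integrally with every $L_k$. Let $w\in P$ be the orthogonal projection of $\beta_j$. If $w^2\in p^2\Z_p$, then $(\beta_j,u)\equiv(w,u)\pmod p$ for all line vectors $u$ of all frames. In particular, $w\notin pP$.
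\end{lem}

\begin{proof}
Let $z$ and $z'$ be the components of $\beta_j$ and $u$ in $P^\perp$. Then $z^2=-w^2$. The projection of $u$ lies in $P$, so $z'^2\in\frac12\Z_p$ by Lemma~\ref{lem:frames}(ii). Since $\dim P^\perp\leq1$, we have $(z,z')^2=z^2z'^2\in p\Z_p$. This gives the congruence. The last assertion follows by taking $u=\tv_j(0)$.
\end{proof}

\subsection{Odd primes}

\begin{prop}\label{prop:odd}
If $p$ is odd, then $L_i=\tH(X,\Z_p)$ for every frame $i$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:frames} we have $r_i\in\Z_p$, so $L_i=\Z_p\alpha_i\oplus H_i\oplus\Z_p\beta_i$, and $(L_i,L_j)\subset\Z_p$. It remains to show that $L_i\subset L_j$ for all $i,j$. Lemma~\ref{lem:corank} for $P=\Z_p\alpha_i\oplus H_i^0\oplus\Z_p\beta_i$ shows that the linear form $(-,\beta_j)$ is non-zero on $L_i/pL_i$.

Evaluating a non-zero linear form on the line vectors gives a function
\[
\mu\mapsto a\mu^2+l(\mu)+s
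\]
on $H_i/pH_i$, with $l$ linear and $a,l,s$ not all zero. Such a function vanishes at fewer than half of the points. Indeed, for $a=0$ the proportion of zeros is at most $1/p$. For $a\neq0$ there are at most $p^2+p<p^3/2$ zeros on each coset of a non-degenerate subspace of dimension three.

Thus no non-zero linear form on $L_i/pL_i$ vanishes on all line vectors $u$ for which $(u,\beta_j)$ is a unit. These vectors therefore span $L_i$. They lie in $L_j$ by Lemma~\ref{lem:frames}(iii).
\end{proof}

\subsection{The prime two}
Let $p=2$. For frames $i,j$ put
\[
D_{ij}=\{x\in L_i\mid(x,\beta_i)\equiv(x,\beta_j)\bmod 2\}.
\]

\begin{lem}\label{lem:two}
We have $D_{ij}=D_{ji}$. If $L_i\neq L_j$, then $D_{ij}=L_i\cap L_j$, and this lattice has index two in both $L_i$ and $L_j$.
\end{lem}

\begin{proof}
\emph{Step 1. If $(A_i,\beta_j)\subset2\Z_2$, then $(A_j,\beta_i)\subset2\Z_2$.}
Otherwise choose $x\in A_j$ with $(x,\beta_i)$ odd. The lattice $P$ spanned by $\beta_i$, $x$ and $H_i^0$ is unimodular and pairs integrally with every $L_k$. It pairs evenly with $\beta_j$, which contradicts Lemma~\ref{lem:corank}.

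\emph{Step 2. Some line vector $u$ of $i$ has $(u,\beta_j)$ odd.}
Suppose that $(L_i,\beta_j)\subset2\Z_2$, and put $x=\tv_j(0)-\tv_i(0)$. Then $(x,\beta_j)$ is odd, and $x$ pairs integrally with every $L_k$ by Lemma~\ref{lem:frames}(ii). So Lemma~\ref{lem:corank} applies to the unimodular lattice $P$ spanned by $\beta_j$, $x$ and $H_j^0$.

By Step 1, the projection $w\in P$ of $\beta_i$ pairs evenly with $\beta_j$ and $H_j^0$. Hence $w\in s\beta_j+2P$ for some $s\in\Z_2$, and $w^2\in4\Z_2$. We obtain
\[
(\beta_i,\tv_i(0))\equiv s(\beta_j,\tv_i(0))\equiv0\pmod2,
\]
which is false.

\emph{Step 3. The line vectors of $i$ which pair oddly with $\beta_j$ span $D_{ij}$.}
Let $u=\tv_i(\mu)$ be as in Step 2. Applying $B_\mu$ in the frame $i$, we get a decomposition $A_i=H\oplus\Z_2\beta_i$, with $H$ isometric to $H_i$, in which the line vectors are
\[
u+g(\lambda),\qquad g(\lambda)=\lambda+\tfrac12\lambda^2\beta_i,\qquad\lambda\in H .
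\]
Let $\rho\colon A_i\to\Z/2$ be the pairing with $\beta_j$, and put $\Omega=\{\lambda\in H\mid\rho(g(\lambda))=0\}$. Since $D_{ij}=\Z_2u\oplus\ker\rho$, we must show that $g(\Omega)$ spans $\ker\rho$. We use the identity
\[
g(\lambda+\lambda')-g(\lambda)-g(\lambda')=(\lambda,\lambda')\beta_i .
\]

If $\rho(\beta_i)=0$, then $\Omega$ is a sublattice of index at most two in $H$. The form on $H/2H$ has rank at least four, so $\Omega$ contains two vectors with odd pairing. Hence $g(\Omega)$ spans $\Omega\oplus\Z_2\beta_i=\ker\rho$.

If $\rho(\beta_i)=1$, then $\Omega$ is the preimage of the zero set of the quadratic form $\frac12\lambda^2+\rho(\lambda)$ on $H/2H$. Its polar form has rank at least four. So it has a hyperbolic pair, and its zeros span $H/2H$. Thus $\Omega$ spans $H$ and contains vectors $e,e'$ with odd pairing. The identity above for $\lambda=e$ and $\lambda'=2e'$ puts $2\beta_i$ in the span of $g(\Omega)$. This span is therefore $\ker\rho$.

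\emph{Conclusion.}
Step 3 and Lemma~\ref{lem:frames}(iii) give $D_{ij}\subset L_j$, hence $D_{ij}\subset D_{ji}$. Equality follows by symmetry. Moreover, $D_{ij}=L_i$ holds exactly when $(A_i,\beta_j)\subset2\Z_2$. By Step 1, the indices of $D_{ij}$ in $L_i$ and in $L_j$ are therefore equal. They are at most two, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:two}
If the lattices $L_i$ are not all equal, then $d_X$ is even and
\[
\sum_kA_k=B_{-\delta/2}(\tH(X,\Z_2)),
\]
where the sum runs over all frames.
\end{prop}

\begin{proof}
Let $j=(X,\mathrm{id})$ and choose $i$ with $L_i\neq L_j$. We claim that for every frame $k$ and every $x\in A_k$
\begin{equation}\label{eq:parity}
x\in L_j\iff(x,\beta)\text{ is even}.
\end{equation}
If $L_k\neq L_j$, this is Lemma~\ref{lem:two}. If $L_k=L_j$, the same lemma gives $D_{ki}=L_i\cap L_j=D_{ji}$. Then $\beta_k$ and $\beta$ define the same linear form on $L_j/2L_j$. So both sides of \eqref{eq:parity} hold for all $x\in A_k$.

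Let $x\in A_k$. As $x$ pairs integrally with $L_j$, we can write
\[
x=t(\alpha-r_X\beta)+\lambda+s\beta,\qquad t,s\in\Z_2,\quad\lambda\in H_{X,2}^\vee .
\]
If $t$ is even, then $\lambda\in H_{X,2}$ by \eqref{eq:parity}. If $t$ is odd, this argument for $2x$ gives $2\lambda\in H_{X,2}$.

For $t$ odd we also have $\lambda\notin H_{X,2}$. Indeed, $x^2=2r_Xt^2+\lambda^2-2ts$ is even. So $\lambda\in H_{X,2}$ would imply $r_X\in\Z_2$ and then $x\in L_j$, against \eqref{eq:parity}.

Odd values of $t$ occur for $k=i$, because $D_{ij}\neq L_i$. Hence the discriminant group has an element of order two, unique since $2$ is good. We have shown that
\[
\lambda\equiv t\,\delta/2\pmod{H_{X,2}}
\]
on every $A_k$, and thus on $M=\sum_kA_k$. It follows that $M\cap\beta^\perp=A_{X,2}$ and that $M=\Z_2y\oplus A_{X,2}$ for some $y=\alpha-\delta/2+s'\beta$. The lattice $M$ is even by Lemma~\ref{lem:frames}(i). So $s'\equiv\delta^2/8$ modulo $\Z_2$, which means that $y\in B_{-\delta/2}(\alpha)+\Z_2\beta$.
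\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $2$ is good for $X$ and the lattices $L_i$ at the prime $2$ are not all equal, put $\Lambda_X=B_{-\delta/2}(\tH(X,\Z))$. In all other cases put $\Lambda_X=L_X$. Parallel transport preserves frames, so the choice depends only on the deformation type.

At an odd good prime, both lattices localize to $\tH(X,\Z_p)$ by Proposition~\ref{prop:odd}. Together with Proposition~\ref{prop:two} this gives the following description at every good prime $p$. If all $L_i$ agree, then $\Lambda_X\otimes\Z_p$ is their common value. Otherwise it is the sum of all $A_i$.

Let $p\nmid m$. Proposition~\ref{prop:key} shows that the squarefree multiplier of $\Phi^{\tH}$ is prime to $p$. Composition with $\Phi^{\tH}$ is therefore a bijection from the frames of $X$ to the frames of $Y$. By the description above, $\Phi^{\tH}(\Lambda_X\otimes\Z_p)=\Lambda_Y\otimes\Z_p$. As this holds for all $p\nmid m$, the theorem follows.
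\end{proof}

\begin{rmk}
Let $p$ be odd and let $c_X,c_Y$ be $p$-adic units. If cyclicity is weakened to $\ell_p(X)+\ell_p(Y)\leq b_2-3$, Proposition~\ref{prop:key} still bounds the denominators: $\Phi^{\tH}$ sends $\tH(X,\Z_p)$ into the dual of $\tH(Y,\Z_p)$.
\end{rmk}

\section{Primes dividing the Fujiki constant}\label{sec:mild}

Part (i) of Proposition~\ref{prop:key} allows $p$ to divide the Fujiki constants. It suffices on its own when $H_{X,p}$ has no proper integral overlattice.

\begin{thm}\label{thm:mild}
If $p$ is mild for $X$, there is an even lattice $M_{X,p}\subset V_X\otimes\Q_p$ of full rank with $M_{X,p}\cap\beta^\perp=A_{X,p}$, such that the following holds. If $\Phi\colon\Db(X)\cong\Db(Y)$ is an equivalence and $p$ is mild for $X$ and $Y$, then the multiplier of $\Phi^{\tH}$ is prime to $p$ and $\Phi^{\tH}(M_{X,p})=M_{Y,p}$.
\end{thm}

\begin{proof}
Any two manifolds of the same dimension and the same $b_2$ for which $p$ is mild satisfy the numerical hypotheses of Proposition~\ref{prop:key}. This gives the assertion on the multiplier.

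Let $M=M_{X,p}$ be the sum of the lattices $\varphi(A_{Z,p})$. Here $Z$ runs over the manifolds for which $p$ is mild, and $\varphi\colon V_Z\to V_X$ runs over the $K$-similitudes whose multiplier is a $p$-adic unit. Then $\Phi^{\tH}(M_{X,p})=M_{Y,p}$, and it remains to determine the shape of $M$.

Each summand is even, and any two summands pair integrally by Proposition~\ref{prop:key}(i). So $M$ is even. The arithmetic group $\Gamma_X$ preserves $M$ and does not preserve the hyperplane $\beta^\perp$. Hence $M$ has full rank. Being integral, it is finitely generated.

The same proposition gives $(M,L_{X,p})\subset\Z_p$. If $\lambda+s\beta\in M$, then pairing with $\tv(0)$ shows that $s\in\Z_p$. Thus $M\cap\beta^\perp=H'\oplus\Z_p\beta$ for an integral overlattice $H'$ of $H_{X,p}$. Since $p^2\nmid d_X$, we have $H'=H_{X,p}$.
\end{proof}

\section{Monodromy and integrality at all primes}\label{sec:mon}

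In this section we recover the lattice from the unipotent elements of $\Gamma_X$.

\begin{thm}\label{thm:mon}
If $X$ satisfies \textup{(M)}, there is a canonical even lattice $S_X\subset V_X$ of full rank with $S_X\cap\beta^\perp=A_X$. Every equivalence between projective hyper-Kähler manifolds $X$ and $Y$ satisfying \textup{(M)} induces a Hodge isometry $S_X\cong S_Y$.
\end{thm}

\subsection{Eichler transvections}
For $w$ isotropic and $x\perp w$, the Eichler transvection is the isometry
\[
E(w,x)\colon z\mapsto z+(w,z)x-(x,z)w-\tfrac12x^2(w,z)w .
\]
It is additive in $x$ and depends only on $x$ modulo $\Q w$. We have $B_\lambda=E(-\beta,\lambda)$.

Let $S$ be an even lattice containing $U^{\oplus2}$. An isotropic vector $w\in S$ is \emph{unimodular} if $(w,S)=\Z$. Let $E(S)$ be the group generated by the $E(w,x)$ with $w$ unimodular and $x\in S\cap w^\perp$. The last requirement in (M) is that $E(H_X)\subset\mathrm{Mon}^2(X)$.

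By \cite[Prop.~3.3]{GHS}, the group $E(S)$ is transitive on unimodular isotropic vectors. Moreover, if $e,f$ is the standard basis of the first copy of $U$, then $E(S)$ is generated by the $E(e,x)$ and $E(f,x)$ with $x\in S$ orthogonal to $e$ and $f$.

\begin{lem}\label{lem:ring}
If a lattice $P\subset S\otimes\Q$ is invariant under $E(S)$, then $(P,S)\cdot S\subset P$.
\end{lem}

\begin{proof}
Let $e_2,f_2$ be the standard basis of the second copy of $U$. The operator $(E(e,f_2)-1)(E(e,e_2)-1)$ is $z\mapsto-(e,z)e$. By transitivity, $P$ is stable under $z\mapsto(w,z)w'$ for all unimodular isotropic $w,w'$. Such vectors span $S$.
\end{proof}

\subsection{Construction of the lattice}
Assume that $X$ satisfies (M), and write $\Gamma=\Gamma_X$. Then $E(H_X)\subset\Gamma$. Let $e_k,f_k$, for $k=1,2,3$, be standard bases of the three copies of $U$ in $H_X$. Put $e=e_1$, $f=f_1$ and $W=\langle e,f\rangle^\perp\subset V_X$. Define
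\[
C=\{x\in W\mid E(e,x)\in\Gamma\},\qquad S=S_X=\Z e\oplus\Z f\oplus C .
\]

\begin{prop}\label{prop:S}
The group $S$ is an even lattice of full rank, $E(S)\subset\Gamma$, and $S\cap\beta^\perp=A_X$.
\end{prop}

\begin{proof}
Since $\Gamma$ is arithmetic, $C$ spans $W$ and all elements of $\Gamma$ have integral trace. For $x,y\in W$ one computes
\[
\operatorname{tr}\bigl(E(e,x)E(f,y)\bigr)=\dim V_X-2(x,y)+\tfrac14x^2y^2 .
\]
Let $x\in C$. The choices $y=e_2$ and $y=f_2$ show that $2(x,e_2+f_2)\in\Z$. The choice $y=e_2+f_2$ then gives $x^2\in2\Z$. So $C$ is even, and in particular finitely generated. It contains $H_X\cap W$ by (M), and it contains $\beta$ because $E(e,\beta)=B_e$.

For $y=e_2+f_2$, the element $E(e,y)E(f,y)E(e,y)\in\Gamma$ sends $e$ to $-f$. On $W$ it acts as the reflection in $y$, which preserves $C$. Conjugating by it, we get $E(f,x)\in\Gamma$ for all $x\in C$. Hence $E(S)\subset\Gamma$.

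Let $x\in C\cap\beta^\perp$. The conjugate of $B_f$ by $E(e,x)$ is $E(-\beta,f+x-\frac12x^2e)$. By \eqref{eq:B} this forces $x\in H_X+\Q\beta$. Finally, if $t\beta\in C$, then $B_{te}=E(e,t\beta)\in\Gamma$, so $t\in\Z$.
\end{proof}

By the definition of $C$ and the transitivity of $E(S)$, every unimodular isotropic $w\in S$ satisfies
\begin{equation}\label{eq:root}
\{x\in w^\perp\mid E(w,x)\in\Gamma\}=(S\cap w^\perp)+\Q w .
\end{equation}
The same statement holds for the lattice $\gamma S$, for any $\gamma\in\Gamma$.

\begin{lem}\label{lem:transv}
Every Eichler transvection of $V_X$ which lies in $\Gamma$ preserves $S$.
\end{lem}

\begin{proof}
Such an element $\gamma$ fixes pointwise a subspace of codimension at most two. So it fixes a primitive vector of $\Z e_1\oplus\Z e_2\oplus\Z e_3$, which is unimodular and isotropic. After conjugating by $E(S)$ we may assume that $\gamma e=e$.

There is a unique $y\in W$ with $\gamma f=f+y-\frac12y^2e=E(e,y)f$. By \eqref{eq:root} for $w=e$, the lattices $C$ and $\gamma C$ have the same image in $e^\perp/\Q e$. The transvection $E(e,y)$ acts trivially on this quotient. Both $\gamma C$ and $E(e,y)C$ lie in $\langle e,\gamma f\rangle^\perp$, so they are equal. Thus $\gamma S=E(e,y)S$.

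Choose primitive vectors $e'\in\Z e_2\oplus\Z e_3$ and $f'\in\Z f_2\oplus\Z f_3$ orthogonal to $y$. They are fixed by $E(e,y)$, so they are unimodular isotropic vectors of both $S$ and $\gamma S$. They are also orthogonal to $\gamma f$. Applying \eqref{eq:root} to both lattices, we find that $\gamma f$ lies in $S+\Q e'$ and in $S+\Q f'$. The intersection of these two groups is $S$, because $\Z e'\oplus\Z f'$ is primitive in $S$. Hence $y\in C$ and $\gamma S=S$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
Let $\varphi\colon V_X\to V_Y$ be a $K$-similitude. Rescale it so that $(\varphi S_X,S_Y)=\Z$, and let $\nu$ be the resulting multiplier. Then $(S_X,\varphi^{-1}S_Y)=\nu^{-1}\Z$.

Conjugation by $\varphi$ identifies the Eichler transvections in $\Gamma_X$ with those in $\Gamma_Y$. By Proposition~\ref{prop:S} and Lemma~\ref{lem:transv}, the lattice $\varphi S_X$ is invariant under $E(S_Y)$, and $\varphi^{-1}S_Y$ is invariant under $E(S_X)$. Lemma~\ref{lem:ring} gives
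\[
S_Y\subset\varphi S_X\subset\nu S_Y .
\]
In particular $\nu^{-1}$ is a positive integer.

Suppose that a prime $p$ divides $\nu^{-1}$. Apply Lemma~\ref{lem:rank} to a maximal unimodular summand of $H_{Y,p}$ and to the image of one of $H_{X,p}$. Their pairings have valuation at least $0>\ord(\nu)/2$. We get
\[
2b_2-\ell_p(X)-\ell_p(Y)\leq b_2+2,
\]
which contradicts (M). So $\nu=1$ and $\varphi S_X=S_Y$.

The case $\varphi=\mathrm{id}$ shows that $S_X$ does not depend on the chosen copy of $U^{\oplus3}$. The case $\varphi=\Phi^{\tH}$ is the assertion of the theorem.
\end{proof}

\section{Consequences and examples}\label{sec:app}

\subsection{Transcendental lattices}
For projective $X$ let $\h^2(X,\Z)_{\mathrm{tr}}=\mathrm{NS}(X)^\perp\subset H_X$. The following extends \cite[Cor.~9.3]{Be} to all deformation types.

\begin{cor}\label{cor:tr}
Let $\Phi\colon\Db(X)\cong\Db(Y)$ be an equivalence between projective hyper-Kähler manifolds. Let $m'$ be the product of the primes which are neither good for both nor mild for both. Then the multiplier of $\Phi^{\tH}$ divides $m'$, and $\Phi^{\tH}$ restricts to an isomorphism of Hodge structures
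\[
\h^2(X,\Z)_{\mathrm{tr}}[1/m']\cong\h^2(Y,\Z)_{\mathrm{tr}}[1/m'] .
\]
If $m'=1$, or if $X$ and $Y$ satisfy \textup{(M)}, the transcendental lattices are Hodge isometric.
\end{cor}

\begin{proof}
The rational transcendental space is the smallest Hodge substructure of $V_X$ whose complexification contains $\sigma_X$. So $\Phi^{\tH}$ respects it. It lies in $\beta^\perp$. At the primes in question, each of the lattices $\Lambda_X$, $M_{X,p}$ and $S_X$ meets $\beta^\perp$ in $A_{X,p}$. Each therefore cuts out $\h^2(X,\Z)_{\mathrm{tr}}\otimes\Z_p$ on the transcendental space.
\end{proof}

\subsection{The known deformation types}
We use the Fujiki constants and BBF lattices listed in \cite{Ra}, and the values of $r_X$ given in \cite[Sec.~3]{Be}.

\begin{example}
For $\Kn$-type we have $c_X=1$, and $H_X$ is even with discriminant group $\Z/(2n-2)$. So all primes are good. The equivalence of \cite[Prop.~7.2]{Be} sends $\beta$ to $\pm B_{-\delta/2}(\alpha)$, which is not in $L_{X,2}$. Hence $\Lambda_X=B_{-\delta/2}(\tH(X,\Z))$, and Theorem~\ref{thm:main} becomes \cite[Thm.~9.2]{Be}. Our proof applies to all $K$-similitudes, so it also gives the upper bound for the derived monodromy group in \cite[Thm.~8.1]{Be}.
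\end{example}

\begin{example}
For $\mathrm{OG10}$-type we have $c_X=1$ and $r_X=2$, and $H_X$ is even with $d_X=3$. Again all primes are good. As $d_X$ is odd, $\Lambda_X=L_X=\tH(X,\Z)$. So derived equivalences between such manifolds induce Hodge isometries $\tH(X,\Z)\cong\tH(Y,\Z)$.
\end{example}

\begin{example}\label{ex:known}
In all four known families, $H_X$ is even and contains $U^{\oplus3}$. The discriminant group is cyclic and $b_2\geq7$, except for $\mathrm{OG6}$-type, where it is $(\Z/2)^2$ and $b_2=8$. By \cite{Ma1,Ma2,MR,On}, the group $\mathrm{Mon}^2(X)$ contains every orientation-preserving isometry of determinant one that acts trivially on the discriminant group. Eichler transvections are of this kind. So (M) holds and Theorem~\ref{thm:mon} applies.

For generalized Kummer type with $n+1$ prime, $S_X$ is not of the form $B_\lambda(\tH(X,\Z))$. Otherwise some $\gamma\in E(S_X)\subset\Gamma_X$ would send $\beta$ to $B_\lambda(\alpha)$. The class of a point is $\beta^n/c_X$ with $c_X=n+1$. Its image under $\gamma$ would lie in $\Kb_X$ and have rank $n!/(n+1)$, which is not an integer.
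\end{example}

\end{document}
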